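\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{hyperref}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\OKh}{\widetilde{\mathrm{OKh}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\hmin}{h_{\min}}
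\newcommand{\hmax}{h_{\max}}
\DeclareMathOperator{\im}{im}

\title{Odd Khovanov homology detects split links\\ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a link is split if and only if some class in the first homology of its branched double cover acts freely on its reduced odd Khovanov homology. This holds over every field, and in particular over $\bQ$; over $\bF_2$, it is a theorem of Lipshitz and Sarkar. Moreover, the classes that do not act freely form a linear subspace, whose codimension gives the number of split summands. The proof bounds totally twisted odd Khovanov homology below by twisted Heegaard Floer homology, by comparing how the untwisted theories grow when one attaches highly twisted bands.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Khovanov homology \cite{Kho00} is defined combinatorially, and a basic problem is to find which topological properties of a link it remembers.

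Kronheimer and Mrowka \cite{KM11} proved that it detects the unknot. Hedden and Ni \cite{HN13} used the action of basepoints to detect unlinks, and Batson and Seed \cite{BS15} showed that the bigraded homology over $\bF_2$ already suffices for this. Lipshitz and Sarkar \cite{LS22} proved that the action of basepoints detects split links: two points on a link are separated by a sphere if and only if they make reduced Khovanov homology over $\bF_2$ a free module over $\bF_2[x]/(x^2)$. Wang \cite{Wan23} found an analogue for $\mathfrak{sl}_p$-homology in characteristic $p$.

\medbreak

\emph{Odd} Khovanov homology, due to Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS13}, is a second integral lift of Khovanov homology over $\bF_2$. It inherits the above results on Khovanov homology in characteristic two. In other characteristics much less is known. The reduced odd theory has a great deal of torsion \cite{Shu11}, so that its rational version can be considerably smaller than its version modulo two. For the knot $8_{19}$, the dimensions are already $3$ and $5$. As far as we know, it is open whether rational odd Khovanov homology detects the unknot.

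Basepoints also act on the odd theory. The operators were introduced by Manion \cite{Man14}, in order to lift to $\bZ$ the totally twisted homology of Roberts \cite{Rob15} and Jaeger \cite{Jae13}. Migdail and Wehrli \cite{MW26} showed that they define an action of the exterior algebra on $H_1(\Sigma(L))$, where $\Sigma(L)$ is the branched double cover of the link $L$. Ebert and Schelstraete \cite{ES25} made them part of an action of $\mathfrak{gl}_{1|1}$.

One is led to ask whether this action detects split links away from characteristic two. This does not follow from \cite{LS22}, because an integral operator can act freely over $\bQ$ without acting freely modulo two. We answer the question positively.

\medbreak

\noindent\textsc{Extended abstract:}
\begin{enumerate}[(i)]
\item Over any field, the module structure on reduced odd Khovanov homology determines whether a link is split, and into how many pieces.
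\item Totally twisted odd Khovanov homology in characteristic zero is at least as large as the totally twisted Heegaard Floer homology of the branched double cover.
\item Twisted odd Khovanov homology gives the leading term in the growth of ordinary odd Khovanov homology under twisting of bands.
\end{enumerate}
We prove (iii) directly on the cube of resolutions, and deduce (ii) and then (i).

\subsection{Results}

Throughout, $\kk$ is a field and links are non-empty links in $S^3$. We write $\OKh(L;\kk)$ for reduced odd Khovanov homology. Each class $\gamma\in H_1(\Sigma(L);\kk)$ acts on it by an operator $f_\gamma$ with $f_\gamma^2=0$; see Section~\ref{subsec:action}. We say that $\gamma$ \emph{acts freely} if $\ker f_\gamma=\im f_\gamma$, that is, if $\OKh(L;\kk)$ is a free module over $\kk[f_\gamma]/(f_\gamma^2)$.

\begin{bigtheorem}[Section~\ref{sec:detection}]\label{thm:A}
Let $L$ be the split union of $s$ non-split links, and let $\kk$ be any field. The classes in $H_1(\Sigma(L);\kk)$ that do not act freely on $\OKh(L;\kk)$ form a linear subspace of codimension $s-1$. In particular, $L$ is split if and only if some class acts freely.
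\end{bigtheorem}

An $\ell$-component link with unknotted components is trivial exactly when $s=\ell$. Moreover, the untwisted $2$-cable of a knot is split only if the longitude is null-homotopic in the knot complement, that is, only for the unknot. Hence:

\begin{corollary}
As a module, rational odd Khovanov homology detects the $\ell$-component unlink among $\ell$-component links with unknotted components. A knot is trivial if and only if some class acts freely on the rational reduced odd Khovanov homology of its untwisted $2$-cable.
\end{corollary}

Theorem~\ref{thm:A} comes from a quantitative statement. For a diagram $D$, let $\tau(D)$ be the dimension of its totally twisted odd homology over a field of rational functions of characteristic zero (Definition~\ref{defn:tau}). For a closed $3$-manifold $Y$, let $\hmin(Y)$ be the dimension of its twisted Heegaard Floer homology over the fraction field of $\bZ[H^1(Y)]$ (Section~\ref{subsec:floer}).

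\begin{bigtheorem}[Section~\ref{subsec:proofB}]\label{thm:B}
Let $D$ be a connected diagram of a link $L$. For every field $\kk$ and every $\gamma\in H_1(\Sigma(L);\kk)$,
\[
\dim_\kk\big(\ker f_\gamma/\im f_\gamma\big)\;\geq\;\tau(D)\;\geq\;\hmin(\Sigma(L)).
\]
If $L$ is non-split, the right-hand side is positive.
\end{bigtheorem}

Using twisted Floer homology to detect splitness is the idea of \cite{HN13,LS22}. In those works, the module structure is followed at the chain level through the Ozsv\'ath--Szab\'o spectral sequence \cite{OS05} over $\bF_2$. We need no such compatibility. Our only bridge between the two theories is the rank inequality for \emph{knots} given by the integral spectral sequence of Qiu and Ye \cite{QY26}. The module structure is recovered from ranks alone, as follows.

\begin{bigtheorem}[Section~\ref{subsec:growth}]\label{thm:C}
Let $D$ be a diagram with $r$ disjoint bands in its complementary regions, and let $f_1,\dots,f_r$ be the associated operators on the reduced odd complex $(C(D),d)$. Let $D_\bn$ be obtained by attaching the $j$th band with $n_j$ half twists, as in Section~\ref{subsec:bands}, where $n\le n_j\le n+1$. As $n\to\infty$,
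\[
\dim_\bQ\OKh(D_\bn;\bQ)=n^r\cdot\dim_{\bQ(t_1,\dots,t_r)}H\Big(C(D),\,d+\sum_j t_jf_j\Big)+O(n^{r-1}).
\]
\end{bigtheorem}

The method does not decide whether a link has local knots. The following therefore remains open:

\begin{question}
Is the unknot the only knot $K$ with $\dim\OKh(K;\bQ)=1$?
\end{question}

\subsection{Organization}

Section~\ref{sec:actions} sets up the action and the twisted complex. Section~\ref{sec:bands} proves Theorem~\ref{thm:C}, Section~\ref{sec:floer} proves Theorem~\ref{thm:B}, and Section~\ref{sec:detection} proves Theorem~\ref{thm:A}.

\section{Actions on odd Khovanov homology}\label{sec:actions}

In this section, we fix conventions and prove the first inequality of Theorem~\ref{thm:B}.

\subsection{Review of the reduced odd complex}\label{subsec:review}

We follow \cite{ORS13}. Let $D$ be a link diagram with $N$ crossings, each decorated with an arrow. Let $E(D)$ be its set of edges, where a circle without crossings counts as one edge. For $v\in\{0,1\}^N$, let $V_v$ be the space of $\kk$-linear combinations of the circles of the resolution $v$ whose coefficients sum to zero. Set
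\[
C(D)=\bigoplus_v\Lambda V_v .
\]

An edge $v\to v'$ of the cube carries a map $\Lambda V_v\to\Lambda V_{v'}$.
\begin{itemize}
\item For a merge, it is induced by the projection $V_v\to V_{v'}$.
\item For a split into circles $a$ and $a'$, ordered by the arrow, there is a projection $V_{v'}\to V_v$ whose kernel is spanned by $a-a'$. The map is $u\mapsto(a-a')\wedge\tilde u$, where $\tilde u$ is any lift of $u$.
\end{itemize}
Every edge map is non-zero, and split maps are injective.

The differential $d$ is the sum of the edge maps, weighted by a \emph{sign assignment}. This is a $\{\pm1\}$-valued $1$-cochain on the cube with a prescribed coboundary. If the two composites around a square are non-zero over $\bZ$, they agree up to sign, and the signed square is required to anticommute. Otherwise the square is a ``ladybug'', made of one circle and two interlaced arrows, and the product of the four signs is prescribed by this local picture. We use the rule of type~Y. The homology of $(C(D),d)$ is $\OKh(L;\kk)$. Up to isomorphism, it is independent of all choices.

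\subsection{The action of weights}\label{subsec:action}

A \emph{weight} is a function $\omega\colon E(D)\to\kk$ whose values sum to zero. We denote by $W(D;\kk)$ the space of weights. For $p\in E(D)$, let $x_p$ be the circle through $p$ in a given resolution. Let $m(v)$ be the number of merges along an increasing path from $(0,\dots,0)$ to $v$. It is determined by the height of $v$ and the numbers of circles, so it does not depend on the path. Define
\[
f_\omega(u)=(-1)^{m(v)}\Big(\sum_p\omega(p)\,x_p\Big)\wedge u\qquad\text{for }u\in\Lambda V_v .
\]
Left multiplication commutes with merges and anticommutes with splits. Hence
\[
f_\omega^2=0\qquad\text{and}\qquad df_\omega+f_\omega d=0 .
\]
The differential $d$ preserves the quantum grading, and $f_\omega$ lowers it by two. These are the operators of \cite{Man14}. Other conventions differ by a sign depending on the homological degree, which affects neither kernels nor images.

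\begin{theorem}[Migdail--Wehrli \cite{MW26}]\label{thm:MW}
The quotient of $W(D;\kk)$ by the Fox colouring relations is $H_1(\Sigma(L);\kk)$. The map induced by $f_\omega$ on $\OKh(L;\kk)$ depends only on the class $\gamma$ of $\omega$ in this quotient. The space $H_1(\Sigma(L);\kk)$ together with its action on $\OKh(L;\kk)$ is an invariant of $L$, up to isomorphism.
\end{theorem}

We write $f_\gamma$ for the induced map. The only feature of the colouring relations that we need is that each of them is a weight supported on the edges at a single crossing.

\subsection{The twisted complex}

For every weight, $(d+f_\omega)^2=0$. All the above constructions are defined over $\bZ$. In integral bases, the entries of $d+f_\omega$ are therefore integer polynomials in the coordinates of $\omega$, independent of $\kk$.

\begin{definition}[compare \cite{Rob15,Man14}]\label{defn:tau}
Regard the coordinates of $\omega$ in a basis of $W(D;\bZ)$ as indeterminates. We let $\tau(D)$ be the dimension of $H(C(D),d+f_\omega)$ over the field $\bQ(\omega)$.
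\end{definition}

\begin{lemma}\label{lem:specialization}
For every field $\kk$ and every $\gamma\in H_1(\Sigma(L);\kk)$, we have $\dim(\ker f_\gamma/\im f_\gamma)\geq\tau(D)$.
\end{lemma}

\begin{proof}
Represent $\gamma$ by $\omega\in W(D;\kk)$. A minor that vanishes as an integer polynomial vanishes at $\omega$. Thus the rank of $d+f_\omega$ over $\kk$ is at most the generic rank, and $\dim_\kk H(C(D),d+f_\omega)\geq\tau(D)$. Now filter by the quantum grading. The resulting spectral sequence converges to $H(C(D),d+f_\omega)$, and one of its pages is $\ker f_\gamma/\im f_\gamma$.
\end{proof}

\section{Twisted bands}\label{sec:bands}

In this section, we show that the complex of a diagram with highly twisted bands is, up to a small error, a truncation of the twisted complex. The bands are set up in Section~\ref{subsec:bands}, the truncation is identified in Sections~\ref{subsec:local} and~\ref{subsec:bulk}, and dimensions are counted in Section~\ref{subsec:growth}.

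\subsection{Definition of the bulk}\label{subsec:bands}

Fix $r$ disjoint embedded arcs in the plane, which meet $D$ only at their endpoints and away from crossings. Say the $j$th arc joins the edge $p_j$ to the edge $q_j$. Put $z_j=x_{p_j}-x_{q_j}$, and let $f_j=(-1)^{m(v)}z_j\wedge(-)$ be the corresponding operator on $C(D)$.

Let $\bn=(n_1,\dots,n_r)$ be positive integers. Thicken the $j$th arc to a band with $n_j$ half twists, and let $D_\bn$ be the result of surgery along all these bands. At each new crossing, one resolution runs along the band and the other cuts it. We choose the handedness of the twists so that the cutting resolution is the $1$-resolution.

A vertex of the cube of $D_\bn$ is then a pair $(v,S)$. Here $v$ is a vertex for $D$, and $S=(S_1,\dots,S_r)$, where $S_j\subset\{1,\dots,n_j\}$ is the set of crossings at which the $j$th band is cut.

\begin{definition}
The \emph{bulk} $A_\bn(D)$ is the subcomplex of $C(D_\bn)$ supported on the vertices where every $S_j$ is non-empty.
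\end{definition}

The resolution at such a vertex is the resolution $v$ of $D$, together with $|S_j|-1$ small circles inside the $j$th band, for each $j$. The crossings divide the $j$th band into segments, numbered from $0$ to $n_j$. Both sides of the $i$th segment lie on a single circle $a_{j,i}$, and $a_{j,0}=x_{p_j}$ and $a_{j,n_j}=x_{q_j}$. Set
\[
\theta_{j,i}=a_{j,i-1}-a_{j,i}.
\]
This vector is zero unless $i\in S_j$, and
\begin{equation}\label{eq:V}
V_{v,S}=\Big(V_v\oplus\langle\theta_{j,i}\mid i\in S_j\rangle\Big)\Big/\Big\langle\sum_{i\in S_j}\theta_{j,i}-z_j\;\Big|\;1\le j\le r\Big\rangle .
\end{equation}
In particular, $V_v$ is a subspace of $V_{v,S}$. Adding an element $i$ to a non-empty $S_j$ always splits a circle. We choose the arrows so that the edge map is $u\mapsto\theta_{j,i}\wedge\tilde u$.

\begin{lemma}\label{lem:signs}
Up to an isomorphism of $A_\bn(D)$, we may assume that:
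\begin{enumerate}[(i)]
\item an edge changing $v$ has the same sign as in $C(D)$;
\item an edge changing $S$ has the sign $(-1)^{m(v)}$, where $m(v)$ is computed in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that these signs satisfy the rule of Section~\ref{subsec:review} on every square of the bulk.

A square changing only $v$ is a square of $D$, up to planar isotopy and idle circles. So it satisfies the rule. The other squares have non-zero composites, since edges changing $S$ are injective, and we must check that they anticommute. For a square changing only $S$, this is the anticommutation of two $\theta$'s. For a mixed square, multiplication by $\theta_{j,i}$ commutes with a merge and anticommutes with a split, while $(-1)^{m(v)}$ changes exactly along merges.

It follows that the proposed signs differ from those of $C(D_\bn)$ by a $1$-cocycle on the cubical complex
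\[
[0,1]^N\times U_1\times\dots\times U_r ,
\]
where $U_j$ is the union of the faces of $[0,1]^{n_j}$ that miss the origin. Each $U_j$ is star-shaped about $(1,\dots,1)$. The cocycle is therefore a coboundary, and rescaling the vertices by signs gives the isomorphism.
\end{proof}

\subsection{A local computation}\label{subsec:local}

For $S\subset\{1,\dots,n\}$, let $\kk^S$ have basis $\{\theta_i\}_{i\in S}$, and write $\theta_S=\sum_{i\in S}\theta_i$. Consider
\[
B_n=\bigoplus_{S\neq\emptyset}\Lambda\big(\kk^S/\langle\theta_S\rangle\big).
\]
We give it the differential whose component from $S$ to $S\cup\{i\}$ is $u\mapsto\theta_i\wedge\tilde u$. An element of exterior degree $b$ in a summand with $|S|=a$ has bidegree $(a,b)$, so that the differential has bidegree $(1,1)$. Write $1_S$ for the unit of the summand $S$.

\begin{lemma}\label{lem:local}
The cycles $\sum_{|S|=a}1_S$, for $1\le a\le n$, form a basis of $H(B_n)$.
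\end{lemma}

\begin{proof}
There are no boundaries in exterior degree zero. The element $\sum_{|S|=a}c_S1_S$ is a cycle if and only if, for each $T$ of size $a+1$, the vector $\sum_{i\in T}c_{T\setminus i}\theta_i$ is a multiple of $\theta_T$. This says that $c$ is constant on the $a$-element subsets of each $T$, and hence that $c$ is constant.

It remains to show that $H^{a,b}(B_n)=0$ for $b\geq1$. Let $P=\bigoplus_S\Lambda(\kk^S)$, where $S=\emptyset$ is now allowed, with the analogous differential. This is a tensor product of $n$ copies of the complex $\kk\to\Lambda(\theta)$, $1\mapsto\theta$. So $H(P)$ is one-dimensional, in bidegree $(n,0)$. Let $P^+\subset P$ be the subcomplex where $S\ne\emptyset$. Then $H(P^+)$ is two-dimensional, in bidegrees $(n,0)$ and $(1,1)$.

There is a short exact sequence
\[
0\longrightarrow B_n\xrightarrow{\ u\,\mapsto\,\theta_S\wedge\tilde u\ }P^+\longrightarrow B_n\longrightarrow0 ,
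\]
in which the first map anticommutes with the differentials and the projection commutes with them. It gives exact sequences
\[
H^{a,b}(P^+)\longrightarrow H^{a,b}(B_n)\longrightarrow H^{a+1,b}(B_n).
\]
Suppose $b\geq1$. If $(a,b)\neq(1,1)$, the left term vanishes. If $(a,b)=(1,1)$, the middle term vanishes, because $B_n^{1,1}=0$. In both cases the right map is injective. Since $B_n^{a,b}=0$ for $a>n$, descending induction on $a$ finishes the proof.
\end{proof}

\subsection{Comparison with the twisted complex}\label{subsec:bulk}

Put $R_\bn=\kk[t_1,\dots,t_r]/(t_1^{n_1},\dots,t_r^{n_r})$.

\begin{proposition}\label{prop:bulk}
There is a quasi-isomorphism
\[
\Phi\colon\Big(C(D)\otimes R_\bn,\;d+\sum_jt_jf_j\Big)\longrightarrow A_\bn(D).
\]
\end{proposition}

\begin{proof}
We use the signs of Lemma~\ref{lem:signs}. Let $\iota_S\colon\Lambda V_v\to\Lambda V_{v,S}$ be the inclusion. For $1\le a_j\le n_j$, set
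\[
\Phi\big(u\otimes t_1^{a_1-1}\cdots t_r^{a_r-1}\big)=\sum_{S\,:\,|S_j|=a_j\ \forall j}\iota_S(u).
\]

We check that $\Phi$ is a chain map. The maps $\iota_S$ intertwine $d$ with the edges changing $v$. Now apply the edges changing $S_j$ to the right-hand side, and take the component at a vertex $(v,T)$, where $|T_j|=a_j+1$. There is one contribution for each $i\in T_j$, and in each of them we may use $\iota_T(u)$ as the lift. By \eqref{eq:V}, their sum is
\[
(-1)^{m(v)}\sum_{i\in T_j}\theta_{j,i}\wedge\iota_T(u)=(-1)^{m(v)}z_j\wedge\iota_T(u)=\iota_T(f_ju).
\]
If $a_j=n_j$ there is no such $T$, in agreement with $t_j^{n_j}=0$. Thus the edges changing $S_j$ correspond to $t_jf_j$.

Next, filter both sides by the height of $v$. This reduces the claim to a fixed vertex $v$, with $d$ omitted. Filter again, by the powers of the ideal generated by $V_v$. Both filtrations are finite and are preserved by $\Phi$.

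On the left, each $f_j$ raises the second filtration. So the associated graded complex is $\Lambda V_v\otimes R_\bn$, with zero differential. On the right, \eqref{eq:V} identifies $V_{v,S}/V_v$ with $\bigoplus_j\kk^{S_j}/\langle\theta_{S_j}\rangle$. So, up to the global sign $(-1)^{m(v)}$, the associated graded complex is
\[
\Lambda V_v\otimes B_{n_1}\otimes\dots\otimes B_{n_r},
\]
with Koszul signs given by the exterior degree. By Lemma~\ref{lem:local} and the K\"unneth formula, the associated graded map of $\Phi$ sends a basis to a basis of homology.
\end{proof}

\begin{remark}
A local description of a single twist region, as a chain of differences of dots, was obtained by Ebert and Schelstraete \cite[Lemma~5.1]{ES25} using super foams. Proposition~\ref{prop:bulk} is a version for several regions at once, with explicit signs. For $r=1$, its left-hand side is a finite piece of the unrolled complex used in \cite{LS22}.
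\end{remark}

\subsection{Growth of the rank}\label{subsec:growth}

In this subsection, $\kk=\bQ$ and $n\le n_j\le n+1$. Implied constants do not depend on $\bn$.

\begin{lemma}\label{lem:truncation}
Let $M$ be a matrix over $\bQ[t_1,\dots,t_r]$, of rank $\rho$ over the fraction field. The $\bQ$-linear map that it defines between free $R_\bn$-modules has rank $\rho n^r+O(n^{r-1})$.
\end{lemma}

\begin{proof}
Choose a $\rho\times\rho$ submatrix with determinant $g\neq0$. By the adjugate formula, its image contains $gR_\bn^{\rho}$. Let $t^\alpha$ be the lexicographically smallest monomial of $g$. Consider the elements $gt^\beta\in R_\bn$ with $\alpha_j+\beta_j<n_j$ for all $j$. Their smallest monomials $t^{\alpha+\beta}$ are distinct, so they are linearly independent. Hence the rank is at least $\rho\prod_j(n_j-\alpha_j)$ for large $n$.

For the upper bound, apply this lower bound to a polynomial matrix whose columns form a basis of the kernel of $M$ over the fraction field.
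\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Lemma~\ref{lem:truncation} to $d+\sum_jt_jf_j$. By Proposition~\ref{prop:bulk}, the dimension of $H(A_\bn(D))$ satisfies the claimed formula. It suffices to show that the homology of $C(D_\bn)/A_\bn(D)$ has dimension $O(n^{r-1})$.

Filter this quotient by the size of the set $J=\{j\mid S_j=\emptyset\}$, which can only decrease along an edge. The associated graded complex is a direct sum over the non-empty sets $J$. Let $D^J$ be obtained from $D$ by attaching the bands in $J$ without twists. The summand indexed by $J$ is the bulk of $D^J$ with respect to the remaining bands. By Proposition~\ref{prop:bulk} again, its homology has dimension at most
\[
\dim C(D^J)\cdot\prod_{j\notin J}n_j=O(n^{r-1}).\qedhere
\]
\end{proof}

\begin{example}
Let $D$ be one circle, with one band. Then $f_1=0$, and $D_n$ is a $(2,n)$ torus link, whose reduced homology has dimension $n$. Let instead $D$ be two circles, joined by one band. Then $d+t_1f_1$ is acyclic, and $D_n$ is an unknot for every $n$.
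\end{example}

\section{Comparison with Heegaard Floer homology}\label{sec:floer}

In this section, we obtain a lower bound for the growth of Heegaard Floer homology under surgery, and combine it with Theorem~\ref{thm:C}. All $3$-manifolds are closed, connected and oriented.

\subsection{Review of twisted coefficients}\label{subsec:floer}

The totally twisted hat complex of $Y$ is a finitely generated free complex over $\bZ[H^1(Y)]$ \cite[Section~8]{OS04a}. For a character $\chi\colon H^1(Y)\to\bC^\times$, let $\HF(Y;\chi)$ be the homology of its specialization at $\chi$, summed over all spin$^c$ structures. Set
\[
\hmin(Y)=\min_\chi\,\dim\HF(Y;\chi)\qquad\text{and}\qquad\hmax(Y)=\max_\chi\,\dim\HF(Y;\chi).
\]
Changing the system of coherent orientations multiplies $\chi$ by a sign character, so it does not affect these numbers.

The minimum is attained at a generic character, and equals the dimension over the fraction field of $\bZ[H^1(Y)]$. By the K\"unneth formula, $\hmin$ is multiplicative under connected sum. If $b_1(Y)=0$, both numbers equal $\dim\HF(Y;\bQ)$, which is at least $|H_1(Y)|$.

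We shall use the following two results.

\begin{theorem}[Qiu--Ye \cite{QY26}, Kutluhan--Lee--Taubes \cite{KLT20}]\label{thm:rank}
For every knot $K$,
\[
\dim\HF(\Sigma(K);\bQ)\le\dim\OKh(K;\bQ).
\]
\end{theorem}

Indeed, Qiu and Ye lift Bloom's spectral sequence \cite{Blo11} to the integers. It runs from reduced odd Khovanov homology to the tilde monopole Floer homology of the suitably oriented branched double cover. The latter has the same rank as $\HF$ by \cite{KLT20}, and this rank does not depend on the orientation.

\begin{theorem}[{Ozsv\'ath--Szab\'o \cite[Section~4]{OS04b}, Ni \cite[Section~3]{Ni13}}]\label{thm:nonvanishing}
Let $Y$ be irreducible with $b_1(Y)>0$. There is a non-empty open set of classes in $H^2(Y;\bR)$ for which $\mathit{HF}^+(Y)$ is non-zero, with coefficients in the Novikov field of characteristic zero twisted by that class.
\end{theorem}

The next statement is the characteristic zero form of the input used in \cite{HN13,LS22}.

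\begin{corollary}\label{cor:positive}
If $L$ is non-split, then $\hmin(\Sigma(L))>0$.
\end{corollary}

\begin{proof}
The link $L$ is a connected sum of prime non-split links, and the branched double cover of such a link is irreducible; see \cite[Section~5]{HN10}. So it suffices to treat an irreducible manifold $Y$. The case $b_1(Y)=0$ was noted above.

Otherwise, pick a class in the open set of Theorem~\ref{thm:nonvanishing} that evaluates injectively on $H_2(Y)\cong H^1(Y)$. The Novikov field is then an extension of the fraction field of $\bZ[H^1(Y)]$. The map $U$ is locally nilpotent on $\mathit{HF}^+$, so its kernel is non-zero. The exact sequence relating $\mathit{HF}^+$ and $\HF$ shows that the hat version is non-zero over this field.
\end{proof}

\subsection{Growth under surgery}

Let $\kappa\subset Y$ be a knot with meridian $\mu$ and a longitude $\lambda$. Write $Y_\sigma$ for the filling of its exterior along a slope $\sigma$. A class $\eta\in H_1(Y\setminus\kappa)\otimes\bC^\times$ defines a character of $H^1(Y_\sigma)$ for each $\sigma$. Every character of $H^1(Y_\sigma)$ arises in this way, since $H_1(Y\setminus\kappa)\to H_1(Y_\sigma)$ is onto.

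\begin{theorem}[Ozsv\'ath--Szab\'o]\label{thm:triangle}
For $m\geq1$ and suitable coherent orientations, there is an exact triangle
\[
\HF(Y_\lambda;\eta)\longrightarrow\HF(Y_{\lambda+m\mu};\eta)\longrightarrow\bigoplus_{\zeta^m=1}\HF\big(Y;\eta\cdot([\kappa]\otimes\zeta)\big)\longrightarrow\HF(Y_\lambda;\eta).
\]
\end{theorem}

\begin{proof}
This is the triangle of \cite[Theorem~3.1]{OS08}; see also \cite[Theorem~9.14]{OS04a} and \cite{HM18}. It is stated in \cite{OS08} for $\kappa$ null-homologous and $\eta$ trivial, so we explain why the proof given there covers our case.

That proof uses a pointed Heegaard multi-diagram with curves $\boldsymbol\alpha$, $\boldsymbol\beta$, $\boldsymbol\gamma$ and $\boldsymbol\delta$. The curves $\beta_g$, $\gamma_g$ and $\delta_g$ are $\mu$, $\lambda$ and $\lambda+m\mu$. For $i<g$, the curves $\gamma_i$ and $\delta_i$ are small translates of $\beta_i$. A marked point on $\beta_g$ defines coefficients in $\bZ[\bZ/m\bZ]$ on the torus $\mathbb{T}_\beta$. Admissibility is arranged by winding the $\alpha$-curves.

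The exterior of $\kappa$ is obtained from the $\alpha$-handlebody by attaching $2$-handles. Hence $\eta$ lifts to the first homology of that handlebody. In other words, it comes from a rank one local system on $\mathbb{T}_\alpha$. Weight every polygon by the holonomy along its side on $\mathbb{T}_\alpha$. The associativity relations continue to hold.

In \cite{OS08}, the hypotheses of the triangle detection lemma are deduced from these relations and from counts of polygons bounded by $\boldsymbol\beta$, $\boldsymbol\gamma$, $\boldsymbol\delta$ and their translates. Those counts do not involve $\boldsymbol\alpha$. They depend neither on $\eta$ nor on the class of $\kappa$. We obtain an exact triangle whose third term is the homology of $Y$, twisted by $\eta$ and by $\bC[\bZ/m\bZ]$ along $\kappa$. The assumption that $\kappa$ is null-homologous serves in \cite{OS08} only to untwist the latter coefficients. We decompose $\bC[\bZ/m\bZ]$ into characters instead.
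\end{proof}

Apply Theorem~\ref{thm:triangle} with $\lambda$, or with $\lambda-m\mu$ in its place. For either sign, we get
\begin{equation}\label{eq:triangle}
\begin{aligned}
\hmin(Y_{\lambda\pm m\mu})&\geq m\,\hmin(Y)-\hmax(Y_\lambda),\\
\hmax(Y_{\lambda\pm m\mu})&\leq m\,\hmax(Y)+\hmax(Y_\lambda).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:surgery}
Let $\kappa_1,\dots,\kappa_r$ be a link in $Y$, with meridians $\mu_j$, longitudes $\lambda_j$ and fixed signs $\epsilon_j$. For $n\le n_j\le n+1$, let $Y(\bn)$ be the surgery with slopes $\lambda_j+\epsilon_jn_j\mu_j$. Then
\[
\hmax(Y(\bn))=O(n^r)\qquad\text{and}\qquad\hmin(Y(\bn))\geq\hmin(Y)\,n^r-O(n^{r-1}).
\]
\end{lemma}

\begin{proof}
We argue by induction on $r$, for all $Y$ at once. There is nothing to prove for $r=0$. Let $Z$ be the $\lambda_r$-surgery on $\kappa_r$, which does not depend on $\bn$. Let $Y'$ and $Z'$ be obtained from $Y$ and $Z$ by the first $r-1$ surgeries. Applying \eqref{eq:triangle} to $\kappa_r\subset Y'$ gives
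\begin{align*}
\hmin(Y(\bn))&\geq n_r\,\hmin(Y')-\hmax(Z'),\\
\hmax(Y(\bn))&\leq n_r\,\hmax(Y')+\hmax(Z').
\end{align*}
By induction, $\hmax(Y')$ and $\hmax(Z')$ are $O(n^{r-1})$, and $\hmin(Y')\geq\hmin(Y)n^{r-1}-O(n^{r-2})$. Both claims follow.
\end{proof}

\subsection{The rank inequality}\label{subsec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first inequality is Lemma~\ref{lem:specialization}, and the last assertion is Corollary~\ref{cor:positive}. It remains to show that $\tau(D)\geq\hmin(\Sigma(L))$. If $D$ has no crossings, both sides equal one.

Otherwise, place a small band in each corner of each crossing, joining the two edges that meet at that corner. Let $r$ be the number of bands. Since $D$ is connected, any two edges are joined by a chain of bands. So the weights of the bands span $W(D;\bQ)$, and $d+\sum_jt_jf_j$ has the same generic rank as $d+f_\omega$. By Theorem~\ref{thm:C},
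\begin{equation}\label{eq:upper}
\dim\OKh(D_\bn;\bQ)=\tau(D)\,n^r+O(n^{r-1}).
\end{equation}

We claim that the parities of the $n_j$ can be chosen so that $D_\bn$ is a knot. Attach the bands one at a time. A band whose ends lie on distinct components merges them, whatever its parity. If both ends lie on the same component, one of the two parities keeps that component connected, and we choose that parity. No component is ever divided, and at the end any two edges joined by a band lie on the same component. This proves the claim. Thus, for every $n\ge1$, there are $n_j\in\{n,n+1\}$ such that $D_\bn$ represents a knot $K_n$.

The core of the $j$th band lifts to a knot $\kappa_j\subset\Sigma(L)$. By the Montesinos trick, attaching the band without twists is surgery along a longitude $\lambda_j$ of $\kappa_j$. Each half twist changes the slope by a meridian, with a fixed sign. Hence $\Sigma(K_n)$ is of the form considered in Lemma~\ref{lem:surgery}, with $Y=\Sigma(L)$. That lemma, Theorem~\ref{thm:rank} and \eqref{eq:upper} give
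\[
\hmin(\Sigma(L))\,n^r-O(n^{r-1})\;\le\;\dim\HF(\Sigma(K_n);\bQ)\;\le\;\tau(D)\,n^r+O(n^{r-1}).
\]
Divide by $n^r$ and let $n\to\infty$.
\end{proof}

\section{Detection of split links}\label{sec:detection}

In this section, we prove Theorem~\ref{thm:A}.

Let $L$ be the split union of non-split links $L_1,\dots,L_s$. By Theorem~\ref{thm:MW}, we may work with any diagram. We take $D=D_1\sqcup\dots\sqcup D_s$, where the $D_i$ are diagrams of the $L_i$ placed side by side. Each $D_i$ is connected. For $\omega\in W(D;\kk)$, set
\[
\sigma_i(\omega)=\sum_{p\in E(D_i)}\omega(p).
\]
The functionals $\sigma_i$ vanish on the colouring relations, so they descend to $H_1(\Sigma(L);\kk)$. The only linear relation among them is $\sum_i\sigma_i=0$. Their common kernel therefore has codimension $s-1$. The next two lemmas show that it is exactly the set of classes that do not act freely.

\begin{lemma}\label{lem:free}
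If $\sigma_i(\gamma)\neq0$ for some $i$, then $\gamma$ acts freely.
\end{lemma}

\begin{proof}
We use the contraction operator of the $\mathfrak{gl}_{1|1}$-action of \cite[Section~4]{ES25}, restricted to the circles of $D_i$. Let $\varphi_i\colon V_v\to\kk$ be the sum of the coefficients of those circles. Let $e_i$ act on $\Lambda V_v$ as $(-1)^{m(v)}$ times the contraction with $\varphi_i$.

Contraction with $\varphi_i$ commutes with merges. It anticommutes with a split into $a$ and $a'$, because $\varphi_i(a-a')=0$. Hence $e_i$ anticommutes with $d$, and acts on homology. Since contraction is an odd derivation, any weight $\omega$ representing $\gamma$ satisfies
\[
e_if_\omega+f_\omega e_i=\sigma_i(\gamma)\cdot\mathrm{id}.
\]
If $f_\gamma y=0$, it follows that $y=\sigma_i(\gamma)^{-1}f_\gamma e_iy$.
\end{proof}

\begin{lemma}\label{lem:notfree}
If $\sigma_i(\gamma)=0$ for all $i$, then
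\[
\dim\big(\ker f_\gamma/\im f_\gamma\big)\;\geq\;2^{s-1}\prod_i\hmin(\Sigma(L_i))\;>\;0 .
\]
\end{lemma}

\begin{proof}
Choose an outer edge $p_i$ on each $D_i$, and let $D'$ be the connected sum of the $D_i$ along these edges. This is a connected diagram with the same crossings as $D$. Its resolutions are obtained from those of $D$ by fusing the circles $x_{p_1},\dots,x_{p_s}$.

For $v=(v_1,\dots,v_s)$, this fusion identifies $\bigoplus_iV_{v_i}(D_i)$ with $V_v(D')$. Therefore
\[
V_v(D)\cong V_v(D')\oplus X,\qquad X=\langle x_{p_2}-x_{p_1},\dots,x_{p_s}-x_{p_1}\rangle .
\]
The two cubes have the same merges and the same splits. Under $\Lambda V_v(D)\cong\Lambda V_v(D')\otimes\Lambda X$, the edge maps of $D$ are those of $D'$, acting on the first factor. The two cubes also have the same ladybugs, since arrows from different summands are never interlaced. We may therefore use one sign assignment for both, and obtain an isomorphism of complexes
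\[
C(D)\cong C(D')\otimes\Lambda X .
\]

Represent $\gamma$ by a weight $\omega$. As all the $\sigma_i(\omega)$ vanish, the vector $\sum_p\omega(p)x_p$ lies in $\bigoplus_iV_{v_i}(D_i)$. Hence $f_\omega$ corresponds to $f_{\omega'}\otimes\mathrm{id}$, where $\omega'$ is the weight on $D'$ obtained by moving the values $\omega(p_i)$ onto one of the fused edges. The branched double cover of the link of $D'$ is the connected sum of the $\Sigma(L_i)$. The first inequality now follows from Theorem~\ref{thm:B} applied to $D'$, and the second from Corollary~\ref{cor:positive}.
\end{proof}

Together, Lemmas~\ref{lem:free} and~\ref{lem:notfree} prove Theorem~\ref{thm:A}.\hfill\qed

\begin{thebibliography}{ORS13}

\bibitem[BS15]{BS15} J.~Batson and C.~Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).

\bibitem[Blo11]{Blo11} J.~Bloom, \emph{A link surgery spectral sequence in monopole Floer homology}, Adv. Math. 226 (2011).

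\bibitem[ES25]{ES25} M.~Ebert and L.~Schelstraete, \emph{A local $\mathfrak{gl}_{1|1}$-action on odd Khovanov homology}, arXiv:2511.00947.

\bibitem[HM18]{HM18} M.~Hedden and T.~Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. 324 (2018).

\bibitem[HN10]{HN10} M.~Hedden and Y.~Ni, \emph{Manifolds with small Heegaard Floer ranks}, Geom. Topol. 14 (2010).

\bibitem[HN13]{HN13} M.~Hedden and Y.~Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. 17 (2013).

\bibitem[Jae13]{Jae13} T.~Jaeger, \emph{A remark on Roberts' totally twisted Khovanov homology}, J. Knot Theory Ramifications 22 (2013).

\bibitem[Kho00]{Kho00} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).

\bibitem[KM11]{KM11} P.~Kronheimer and T.~Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).

\bibitem[KLT20]{KLT20} \c{C}.~Kutluhan, Y.-J.~Lee and C.~Taubes, \emph{HF=HM, I--V}, Geom. Topol. 24 (2020).

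\bibitem[LS22]{LS22} R.~Lipshitz and S.~Sarkar, \emph{Khovanov homology detects split links}, Amer. J. Math. 144 (2022).

\bibitem[Man14]{Man14} A.~Manion, \emph{A sign assignment in totally twisted Khovanov homology}, Algebr. Geom. Topol. 14 (2014).

\bibitem[MW26]{MW26} J.~Migdail and S.~Wehrli, \emph{A module structure on odd Khovanov homology and the odd invariant for ribbon 2-knots}, arXiv:2607.04018.

\bibitem[Ni13]{Ni13} Y.~Ni, \emph{Nonseparating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. 13 (2013).

\bibitem[ORS13]{ORS13} P.~Ozsv\'ath, J.~Rasmussen and Z.~Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. 13 (2013).

\bibitem[OS04a]{OS04a} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).

\bibitem[OS04b]{OS04b} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

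\bibitem[OS05]{OS05} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem[OS08]{OS08} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008).

\bibitem[QY26]{QY26} H.~Qiu and F.~Ye, \emph{Monopole triangle over integers}, arXiv:2606.29882.

\bibitem[Rob15]{Rob15} L.~Roberts, \emph{Totally twisted Khovanov homology}, Geom. Topol. 19 (2015).

\bibitem[Shu11]{Shu11} A.~Shumakovitch, \emph{Patterns in odd Khovanov homology}, J. Knot Theory Ramifications 20 (2011).

\bibitem[Wan23]{Wan23} J.~Wang, \emph{Split link detection for $\mathfrak{sl}(P)$ link homology in characteristic $P$}, J. Topol. 16 (2023).

\end{thebibliography}

\end{document}
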